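\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}

\title{Acute Hamiltonian cycles in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cycle on points of the Euclidean \(d\)-space is \textit{acute} if every two of its consecutive edges form an acute angle. Fekete and Woeginger conjectured, and Biniaz proved, that every large even set in the plane has a Hamiltonian cycle without obtuse angles. We determine which large sets have an acute Hamiltonian cycle, in every dimension and for both parities. For a set of \(n\ge 100d+1250\) points in \(\R^d\), we show that (\textit{i}) if \(n\) is even, then such a cycle always exists; (\textit{ii}) if \(n\) is odd, then it exists if and only if the set spans an acute odd cycle that is not a triangle. The linear dependence on \(d\) is optimal. The existence of an acute Hamiltonian cycle is (\textit{iii}) decidable in polynomial time in each fixed dimension, and (\textit{iv}) NP-complete if the dimension is a part of the input.
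\end{abstract}

\maketitle

\section{Introduction}

Which conditions on angles can be met by a Hamiltonian cycle on an arbitrary finite point set? Two such conditions are well understood in the plane: one asks for small angles at the vertices, and the other asks for a point that sees every edge at a large angle. This paper treats the first of them in all dimensions.

Consider a path or a cycle whose vertices are distinct points of \(\R^d\). We call it \textit{acute} if
\[
\angle xyz<\pi/2
\]
for every three consecutive vertices \(x,y,z\). An acute Hamiltonian cycle for a finite set is called an \textit{acute tour}. The earlier papers on the subject allow right angles; we refer to that version as \textit{weakly acute}. An odd set of collinear points has no weakly acute tour, because such a tour would have to reverse its direction at every vertex.

In 1997, Fekete and Woeginger~\cite{FW} observed that one obtains an acute Hamiltonian \textit{path} by always moving to the farthest unvisited point. They conjectured that every sufficiently large even set in the plane has a weakly acute tour.

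Later, Dumitrescu, Pach, and T\'oth~\cite{DPT} found a Hamiltonian cycle with angles at most \(2\pi/3\) for every even planar set. They also covered such a set by at most two weakly acute cycles and verified the conjecture for sets in convex position. In 2021, Biniaz~\cite{Biniaz} proved the conjecture for all even \(n\ge20\).

The second condition comes from the work of Sober\'on and Tang~\cite{ST}. A Hamiltonian cycle is a \textit{Tverberg cycle} if the closed balls having its edges as diameters share a point. Pirahmad, Polyanskii, and Vasilevskii~\cite{PPV} constructed such a cycle for every planar set. As they noted, their argument starts from the same tool as~\cite{DPT,Biniaz}: a pair of orthogonal lines bisecting the set. They also pointed out that finding a substitute for this tool is an obstacle in higher dimensions; see~\cite[Section~9.1]{PPV}. Indeed, for \(d\ge4\) a measure in \(\R^d\) need not admit an equipartition by \(d\) hyperplanes, orthogonal or not~\cite{Avis,Soberon}.

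We construct acute tours without partitioning the space. This yields the Fekete--Woeginger conjecture in every dimension, together with a complete answer for large odd sets.

\begin{theorem}\label{thm:even}
Let \(n\ge100d+1250\) be even. Then every set of \(n\) points in \(\R^d\) has an acute tour.
\end{theorem}

\begin{theorem}\label{thm:odd}
Let \(n\ge100d+1250\) be odd. Then a set of \(n\) points in \(\R^d\) has an acute tour if and only if some of its points form an acute cycle of odd length at least five.
\end{theorem}

To our knowledge, Theorem~\ref{thm:even} is new for every \(d\ge3\), even for weakly acute tours and with an arbitrary threshold, and Theorem~\ref{thm:odd} is new already in the plane.

Theorem~\ref{thm:even} is optimal in two respects. First, the threshold must grow linearly with~\(d\). The origin together with \(2d-1\) vertices of the standard cross-polytope is a set of \(2d\) points with no acute angle at the origin. Second, for \(d\ge2\) the constant \(\pi/2\) cannot be lowered. If all points but one lie on a short segment and the last point lies far away in an orthogonal direction, then the angles at the neighbors of the last point are nearly right. In Theorem~\ref{thm:odd}, triangles have to be excluded; see Remark~\ref{rem:triangle}.

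Our proof uses only two properties of Euclidean angles. Let \((S,\rho)\) be a finite metric space. By an \textit{angle} \(xyz\) we mean an ordered triple of distinct points, identified with \(zyx\). Suppose that some angles are declared acute. For a positive integer \(k\), we call this a \textit{\(k\)-system} if the following conditions hold.
\begin{itemize}
\item[(A1)] If \(xyz\) is not acute, then \(\rho(x,z)>\max\{\rho(x,y),\rho(y,z)\}\).
\item[(A2)] For every \(y\in S\), among any \(k+1\) other points there are two points \(x,z\) such that \(xyz\) is acute.
\end{itemize}
Acute paths, cycles, and tours are defined as before.

\begin{theorem}\label{thm:main}
A \(k\)-system on \(n\ge50k+1250\) points has an acute tour if and only if \(n\) is even or the system has an acute cycle of odd length at least five.
\end{theorem}

In \(\R^d\), condition (A1) follows from the law of cosines. Condition (A2) holds with \(k=2d\), since at most \(2d\) non-zero vectors of \(\R^d\) can have pairwise non-positive dot products~\cite{Rankin}. Hence Theorem~\ref{thm:main} implies Theorems~\ref{thm:even} and~\ref{thm:odd}. For the same reasons, both theorems hold in the hyperbolic \(d\)-space. At most \(d+1\) vectors of \(\R^d\) can have pairwise negative dot products~\cite{Rankin}, so the weakly acute versions of both theorems hold for \(n\ge50d+1300\).

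The proof is constructive, and it leads to the computational complexity of the problem. Here points are given by rational coordinates.

\begin{theorem}\label{thm:complexity}
For every fixed \(d\), there is a polynomial-time algorithm that finds an acute tour for a given set in \(\R^d\) or reports that there is none. If \(d\) is a part of the input, then deciding whether an acute tour exists is NP-complete.
\end{theorem}

Let us outline the proof of Theorem~\ref{thm:main}. In the spirit of the farthest-point path of~\cite{FW}, we repeatedly remove a farthest pair of points. The early pairs can be arranged in an acute path that also picks up any prescribed small set of late points. Thus it remains to close this path using some of the late pairs. This division of work resembles the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. The key step is a dichotomy. Either the late pairs steer both ends of any path to points known in advance, and then a tour exists regardless of parity, or many of them behave like nested intervals on a line. In the second case, we attach a parity invariant to paths and show that it is the only obstruction.

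\medskip

Section~\ref{sec:prelim} introduces the matching by farthest pairs and establishes the dichotomy. Section~\ref{sec:aligned} deals with the parity invariant. Theorems~\ref{thm:main} and~\ref{thm:complexity} are proved in Sections~\ref{sec:main} and~\ref{sec:complexity}. In Section~\ref{sec:discussion} we return to Tverberg cycles, whose existence in higher dimensions we do not settle, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:main}, we fix a \(k\)-system on a set \(S\) of \(n\) points. Condition (A1) has two immediate consequences.

\begin{observation}\label{obs}
Of the three angles determined by three points, at most one is not acute. If \(\rho(x,z)\le\rho(x,y)\), then \(xyz\) is acute.
\end{observation}

\subsection{The greedy matching}

For \(i=1,\dots,\lfloor n/2\rfloor\), let \(e_i\) be a pair of points at the largest distance in \(S\setminus(e_1\cup\dots\cup e_{i-1})\), where ties are broken arbitrarily. We call these pairs \textit{diameters} and their points \textit{ends}. For an end \(x\), the other end of the same diameter is denoted by \(x'\). The diameter \(e_i\) is \textit{earlier} than \(e_j\) if \(i<j\). A point is \textit{later} than \(e_i\) if it does not belong to \(e_1\cup\dots\cup e_i\).

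We say that an end \(x\) \textit{accepts} a point \(w\notin\{x,x'\}\) if \(x'xw\) is acute.

\begin{lemma}\label{lem:basic}
Let \(xx'\) be a diameter and \(w\notin\{x,x'\}\).
\begin{enumerate}
\item[(i)] At least one of \(x,x'\) accepts \(w\).
\item[(ii)] If \(w\) is later than \(xx'\), then both \(x\) and \(x'\) accept \(w\).
\item[(iii)] If \(x'\) does not accept \(w\), then \(xwy\) is acute for every point \(y\) later than \(xx'\).
\end{enumerate}
\end{lemma}
\begin{proof}
All three parts follow from Observation~\ref{obs}. For (ii), note that \(\rho(x,w)\) and \(\rho(x',w)\) do not exceed \(\rho(x,x')\). In (iii), condition (A1) gives \(\rho(x,w)>\rho(x,x')\ge\rho(x,y)\).
\end{proof}

By (i) and (ii), an acute path whose last edge is a diameter can be continued by any unused later diameter, traversed in a suitable direction. We have no control over this direction.

\subsection{Absorbing and connecting paths}

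Let \(\E\) be a family of diameters, and let \(I\) be a set of points later than all of them. Write down the diameters of \(\E\) in some order and with some orientations, and put the points of \(I\) into distinct gaps between consecutive diameters. If the resulting path is acute, we call it a \textit{route} for \((\E,I)\).

\begin{lemma}\label{lem:route}
If \(|\E|\ge2|I|+k\), then there is a route for \((\E,I)\).
\end{lemma}
\begin{proof}
Let \(pp'\) be the earliest diameter of \(\E\). We start with the path \(p'p\) and an empty \textit{pool} of diameters. As long as \(I\) has unused points, we process the other diameters of \(\E\) from earlier to later. The last edge of the current path will always be \(p'p\) or a processed diameter.

Let \(z\) be the last vertex of the path, and let \(xx'\) be the next diameter, labeled so that \(x'\) accepts \(z\). Suppose that there are an unused point \(u\in I\) and an end \(y\) of a diameter in the pool such that \(xuy\) is acute. Then we append \(x',x,u,y,y'\) to the path and remove \(yy'\) from the pool. By Lemma~\ref{lem:basic}(ii), the path stays acute. If there are no such \(u\) and \(y\), we put \(xx'\) into the pool and mark the end \(x\).

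Suppose that \(u\in I\) is still unused at some moment. Then no two marked ends in the pool form an acute angle at \(u\), because this was tested when the second of them was marked. By (A2), the pool has at most \(k\) diameters. Hence the path and the pool together contain at most \(1+2(|I|-1)+k<|\E|\) diameters, and the process can go on. Therefore, it stops only when all points of \(I\) are used.

Finally, we continue the path beyond \(p'\) by all the remaining diameters of \(\E\), including those in the pool, from earlier to later.
\end{proof}

\begin{lemma}\label{lem:connect}
Let \(xx'\) and \(yy'\) be distinct diameters, and let \(J\) be a set of at least \(k+2\) points later than both. Then there is an acute path \(x'x\dots yy'\) in which all vertices between \(x\) and \(y\) belong to \(J\).
\end{lemma}
\begin{proof}
Let \(u\) be a point of \(J\) nearest to \(x\). By (A2), there are \(v,w\in J\setminus\{u\}\) such that \(vuw\) is acute. By Observation~\ref{obs}, the angles \(xvu\) and \(xwu\) are acute. If \(uwy\) is acute, take the path \(x'\,x\,v\,u\,w\,y\,y'\). Otherwise, \(wuy\) is acute, and we take \(x'\,x\,w\,u\,y\,y'\).
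\end{proof}

These two lemmas do not give a tour yet. The points needed to connect the ends of a route depend on these ends, and the ends depend on the points that the route has to absorb. The next notion breaks this circle.

\subsection{Funnels and aligned families}

A family \(\F\) of diameters is a \textit{funnel} with \textit{exit} \(y\), where \(yy'\in\F\), if it has the following property. For every end \(x\) of a diameter earlier than all members of \(\F\), there is an acute path \(x'x\dots y'y\) whose vertices after \(x\) are exactly the points of the diameters in \(\F\).

A family of diameters is \textit{aligned} if its ends can be given signs \(\sigma(x)\in\{-1,1\}\) such that \(\sigma(x')=-\sigma(x)\) and any two ends of distinct diameters with opposite signs accept each other. For instance, the diameters of a collinear set form an aligned family.

\begin{lemma}\label{lem:dichotomy}
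Any family of at least four diameters contains a funnel or becomes aligned after its earliest member is deleted.
\end{lemma}
\begin{proof}
Let the diameters be \(pp',f_1,\dots,f_t\), from earlier to later. If an end \(a\) of some \(f_i\) accepts both \(p\) and \(p'\), then \(\{pp',f_i\}\) is a funnel with exit \(a'\): whichever way we traverse \(pp'\), we can continue by \(a,a'\).

Assume that there is no such end. By Lemma~\ref{lem:basic}(i), we can write \(f_i=a_ib_i\), where \(a_i\) accepts \(p\) but not \(p'\), and \(b_i\) accepts \(p'\) but not \(p\). Applying Lemma~\ref{lem:basic}(iii) to the earlier of \(f_i\) and \(f_j\), we see that
\begin{equation}\label{eq:apex}
a_i\,p\,a_j\quad\text{and}\quad b_i\,p'\,b_j\quad\text{are acute for all }i\ne j.
\end{equation}

Suppose that \(a_j\) accepts \(a_i\) for some \(i<j\). Since \(t\ge3\), there is an index \(h\notin\{i,j\}\). By~\eqref{eq:apex} and Lemma~\ref{lem:basic}(ii), both paths
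\[
a_h\,b_h\,p'\,b_i\,a_i\,p\,a_j\,b_j
\qquad\text{and}\qquad
b_h\,a_h\,p\,p'\,b_i\,a_i\,a_j\,b_j
\]
are acute. An end of an earlier diameter accepts both \(a_h\) and \(b_h\) and is accepted by one of them. Hence \(\{pp',f_h,f_i,f_j\}\) is a funnel with exit \(b_j\). By symmetry, there is also a funnel if \(b_j\) accepts \(b_i\) for some \(i<j\).

In the remaining case, Lemma~\ref{lem:basic}(i) shows that \(b_j\) accepts \(a_i\) and \(a_j\) accepts \(b_i\) whenever \(i<j\). The ends of \(f_i\) accept those of \(f_j\) by Lemma~\ref{lem:basic}(ii). Thus \(f_1,\dots,f_t\) are aligned, with \(\sigma(a_i)=1\) and \(\sigma(b_i)=-1\).
\end{proof}

\section{Properties of an aligned family}\label{sec:aligned}

Throughout this section, \(\B\) is an aligned family of \(t=2k+59\) consecutive diameters. We denote by \(\E\) the family of all earlier diameters and by \(I\) the set of all later points. We assume that
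\begin{equation}\label{eq:size}
|\E|\ge2|I|+k+5.
\end{equation}

\subsection{Chains}

The ends in \(\B\) already have signs. For each end \(x\) of a diameter in \(\E\), choose \(\sigma(x)\) so that at least \(t/2\) diameters of \(\B\) have an end of sign \(-\sigma(x)\) accepting \(x\). This is possible by Lemma~\ref{lem:basic}(i). The two ends of a diameter in \(\E\) may get the same sign.

A \textit{chain} is an acute path whose first and last edges belong to \(\E\cup\B\); it may consist of a single diameter. A chain is \textit{capped} if its first and last edges belong to \(\B\). For a chain \(Q\) from \(x\) to \(y\) with \(|Q|\) vertices, define its \textit{weight} and \textit{defect} by
\[
\omega(Q)=\frac{\sigma(x)+\sigma(y)}2\in\{-1,0,1\},
\qquad
\delta(Q)=|Q|-\omega(Q)\in\mathbb Z/2\mathbb Z.
\]

Suppose that a chain starts with \(x,x'\), where \(xx'\in\E\). Take a diameter \(bb'\in\B\) disjoint from the chain such that \(b\) accepts \(x\) and \(\sigma(b)=-\sigma(x)\). Putting \(b',b\) in front of \(x\) gives a chain with the same weight and defect. Such a diameter exists as long as fewer than \(t/2\) members of \(\B\) have to be avoided. We refer to this operation, applied at both ends when necessary, as \textit{capping}.

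A \textit{switch} is a capped chain with at most nine vertices and with defect \(1\).

\subsection{Assembling a tour}

\begin{lemma}\label{lem:assembly}
If \(n\) is even or there is a switch, then there is an acute tour.
\end{lemma}
\begin{proof}
It suffices to partition \(S\) into at least two capped chains of total weight zero. Indeed, there are then equally many chains of weights \(1\) and \(-1\). Hence all chains can be oriented and arranged cyclically so that the adjacent endpoints of consecutive chains have opposite signs. These endpoints accept each other, so we obtain an acute tour.

We build the partition in four steps. A diameter of \(\B\) is called \textit{free} if it is disjoint from all chains built so far.

\textit{Step 1.} If \(n\) is odd, we take a switch \(Q_0\) as the first chain. If \(n\) is even, we put \(Q_0=\emptyset\). Apart from its first and last edges, \(Q_0\) has at most five vertices. Thus it meets at most seven diameters of \(\B\) and at most five diameters of \(\E\). At most five diameters of \(\E\cup\B\) have exactly one end in \(Q_0\), and we call their other ends \textit{loose}.

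\textit{Step 2.} By~\eqref{eq:size} and Lemma~\ref{lem:route}, there is a route \(P\) for the diameters of \(\E\) disjoint from \(Q_0\) and the points of \(I\setminus Q_0\). Let \(x_1x_1',\dots,x_qx_q'\) be its diameters as they are traversed, and let \(g_i\in\{0,1\}\) be the number of points in the gap between \(x_i'\) and \(x_{i+1}\). Working modulo~\(2\), put
\[
\alpha_i=\frac{\sigma(x_i)+\sigma(x_i')}2,
\qquad
\beta_i=g_i+\frac{\sigma(x_i')+\sigma(x_{i+1})}2.
\]
The part of \(P\) from \(x_i\) to \(x_j'\) has defect
\[
\alpha_i+\beta_i+\alpha_{i+1}+\dots+\beta_{j-1}+\alpha_j.
\]
Indeed, each of the \(2(j-i)\) ends strictly between \(x_i\) and \(x_j'\) contributes an odd number to this sum, so the sum is congruent to \(g_i+\dots+g_{j-1}+(\sigma(x_i)+\sigma(x_j'))/2\).

If \(\delta(P)=0\), we keep \(P\). If \(\delta(P)=1\) and some \(\beta_i\) equals \(1\), we cut \(P\) at the \(i\)-th gap and remove the point in this gap, if there is one. If \(\delta(P)=1\) and all \(\beta_i\) vanish, then some \(\alpha_i\) equals \(1\), and we remove \(x_ix_i'\) together with the adjacent gaps. In each case, we are left with at most two chains of total defect zero. We cap them using at most four free diameters, which is possible since \(7+4<t/2\). At most four points were removed from \(P\), and we declare them loose too.

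\textit{Step 3.} Consider the at most nine loose points one by one. When a loose point \(w\) is considered, at least \(t-(7+4+16)\ge2k+1\) diameters are free, and each of them has an end accepting \(w\). Some \(k+1\) of these ends have the same sign. By (A2), two of them, say \(b\) and \(c\), form an acute angle \(bwc\). We add the capped chain \(b'\,b\,w\,c\,c'\), which has weight \(\pm1\) and defect zero.

\textit{Step 4.} Now \(S\) is partitioned into at most \(12\) capped chains and at least \(t-29\) free diameters. The total defect of the chains is congruent to \(n\), and so is their total number of vertices. Hence their total weight \(W\) is even, and \(|W|\le12\).

If \(W\ne0\), take the latest free diameter \(uu'\). Both its points are accepted by all ends of the other free diameters. Among \(k+1\) such ends having the sign of \(W\), choose \(b,c\) such that \(buc\) is acute, and add the chain \(b'\,b\,u\,c\,c'\). Then do the same for \(u'\). This round decreases \(|W|\) by \(2\), uses five free diameters, and is possible whenever at least \(k+4\) diameters are free. Since \(t-29-5\cdot5\ge k+4\), we can perform six rounds, which is enough to reach \(W=0\).

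Each remaining free diameter is a capped chain of weight zero. This completes the partition.
\end{proof}

\subsection{From an odd cycle to a switch}

\begin{lemma}\label{lem:switch}
If there is no switch, then every acute cycle of length at least five is even.
\end{lemma}
\begin{proof}
Capping adds at most four vertices, so every chain with at most five vertices has defect zero. In particular, \(\sigma(x')=-\sigma(x)\) for all diameters \(xx'\in\E\). Let \(x\) and \(y\) be ends of distinct diameters of \(\E\cup\B\) with \(\sigma(x)=-\sigma(y)\). We note two facts.
\begin{enumerate}
\item[(a)] \textit{The ends \(x\) and \(y\) accept each other.} Suppose that \(xx'\) is the earlier diameter, so \(x\) accepts \(y\) and \(y'\). If \(y\) does not accept \(x\), then \(y'\) does, and \(x'\,x\,y'\,y\) is a chain of defect \(1\).
\item[(b)] \textit{If both \(x\) and \(y\) accept a point \(w\notin\{x,x',y,y'\}\), then \(xwy\) is not acute.} Otherwise, \(x'\,x\,w\,y\,y'\) is a chain of defect \(1\).
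\end{enumerate}

Extend the signs to \(S\) by putting \(\sigma=1\) on \(I\), and fix an end \(b_0\) of a diameter in \(\B\) with \(\sigma(b_0)=-1\). Order \(S\) linearly as follows. The points of \(I\) are the lowest, and among them, points farther from \(b_0\) are higher. Outside \(I\), the ends of earlier diameters are higher. Ties are broken arbitrarily.

Call an ordered pair \((p,q)\) of distinct points an \textit{entrance} if the path \(b'\,b\,p\,q\) is acute for every diameter \(bb'\in\B\) that avoids \(p\) and \(q\), labeled so that \(\sigma(b)=-\sigma(p)\). We claim the following.
\begin{enumerate}
\item[(c)] \textit{The pair \((p,q)\) is an entrance if \(p\) is higher than \(q\), and also if \(p,q\notin I\) and \(\sigma(p)=-\sigma(q)\).}
\end{enumerate}
Fix \(b\) as in the definition. There are two cases.

\textit{Case 1.} Let \(p\notin I\). By (a), the ends \(b\) and \(p\) accept each other. Thus it remains to show that \(bpq\) is acute, and we may assume that \(q\ne p'\). Then \(p\) accepts \(q\) by Lemma~\ref{lem:basic}(ii) or by (a). If \(b\) accepts \(q\), then \(bqp\) is not acute by (b). If \(b\) does not accept \(q\), then \(q\) is an end of a diameter earlier than \(bb'\), and \(\sigma(q)=\sigma(b)=-\sigma(p)\) by (a). Both \(q\) and \(p\) accept \(b\), so \(qbp\) is not acute by (b). Either way, \(bpq\) is acute by Observation~\ref{obs}.

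\textit{Case 2.} Let \(p\in I\). Then \(q\in I\) and \(\rho(b_0,q)\le\rho(b_0,p)\), so \(b_0pq\) is acute. The end \(b\) has sign \(-1\) and accepts both \(p\) and \(q\). If \(bpq\) is not acute, then \(b\ne b_0\) and \(bqp\) is acute. But then \(b_0'\,b_0\,p\,q\,b\,b'\) is a switch. This proves (c).

Consider an acute path \(v_1\dots v_\ell\) with \(3\le\ell\le5\) such that \((v_1,v_2)\) and \((v_\ell,v_{\ell-1})\) are entrances. Adding two diameters of \(\B\) disjoint from it, we get a capped chain with \(\ell+4\) vertices whose endpoints have signs \(\sigma(v_1)\) and \(\sigma(v_\ell)\). This chain is not a switch, and therefore,
\begin{equation}\label{eq:parity}
\sigma(v_\ell)=(-1)^{\ell-1}\sigma(v_1).
\end{equation}

Now let \(C\) be an acute cycle of length at least five. Call its vertex a \textit{valley} if it is lower than both its neighbors. Let \(z\) be a valley with neighbors \(s\) and \(p_1\), and let \(z,p_1,\dots,p_j\) be an ascending path in \(C\). We show that
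\begin{equation}\label{eq:alternate}
\sigma(p_i)=(-1)^{i-1}\sigma(s)\qquad\text{for }1\le i\le j.
\end{equation}
For \(i\le3\), the vertices \(s,z,p_1,\dots,p_i\) are distinct because \(C\) has length at least five. By (c), we can apply~\eqref{eq:parity} to this path, which gives~\eqref{eq:alternate}. Let \(i\ge4\). As \(p_1\) and \(p_2\) have opposite signs, they do not both lie in \(I\). Hence \(p_2\) and all higher points lie outside \(I\). By induction, \(p_{i-2}\) and \(p_{i-1}\) have opposite signs. By (c), both \((p_{i-2},p_{i-1})\) and \((p_i,p_{i-1})\) are entrances. So~\eqref{eq:parity} gives \(\sigma(p_i)=\sigma(p_{i-2})\), as required.

In particular, the two neighbors of a valley have the same sign. Color each valley by the opposite sign, and color every other vertex of \(C\) by its own sign. Each edge of \(C\) lies on an ascending path starting at a valley, so this coloring is proper by~\eqref{eq:alternate}. Thus \(C\) is even.
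\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If \(n\) is odd, then an acute tour is itself an acute cycle of odd length at least five. This proves necessity. Suppose now that \(n\) is even or that there is an acute cycle of odd length at least five.

Choose \(m\) such that the set \(J\) of points later than \(e_m\) has \(k+2\) or \(k+3\) elements. Split \(e_1,\dots,e_m\) into three consecutive blocks \(\E_0,\Z_1,\Z_2\), in this order, with \(|\Z_1|=|\Z_2|=2k+60\). The number \(s\) of points not covered by \(\E_0\) satisfies
\[
s\le k+3+4(2k+60)=9k+243.
\]
Since \(n\ge50k+1250\), we have
\begin{equation}\label{eq:outer}
|\E_0|=\frac{n-s}2\ge19k+491\ge2s+k+5.
\end{equation}
Apply Lemma~\ref{lem:dichotomy} to \(\Z_1\) and to \(\Z_2\). At least one of the following cases occurs.

\textit{Case 1.} There are funnels \(\F_1\subseteq\Z_1\) and \(\F_2\subseteq\Z_2\), with exits \(y_1\) and \(y_2\). By Lemma~\ref{lem:connect}, there is an acute path \(y_1'y_1\dots y_2y_2'\) whose other vertices lie in \(J\). Let \(I\) consist of the points covered neither by this path nor by \(\E_0\cup\F_1\cup\F_2\). By~\eqref{eq:outer} and Lemma~\ref{lem:route}, there is a route for \((\E_0,I)\). Its first and last edges belong to \(\E_0\). Hence we can continue it at one end through \(\F_1\) to \(y_1\), and at the other end through \(\F_2\) to \(y_2\). Together with the path from \(y_1\) to \(y_2\), this is an acute tour.

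\textit{Case 2.} One of \(\Z_1,\Z_2\), without its earliest member, is an aligned family \(\B\). It consists of \(2k+59\) consecutive diameters, and~\eqref{eq:outer} implies~\eqref{eq:size}. If \(n\) is odd, then Lemma~\ref{lem:switch} provides a switch. For either parity, Lemma~\ref{lem:assembly} gives an acute tour. \hfill\(\square\)

\begin{remark}\label{rem:triangle}
An acute triangle is not enough in Theorem~\ref{thm:odd}. Take the points \((-i,0)\) for \(1\le i\le n-3\), and add an acute triangle \(abc\) whose vertices have strictly increasing first coordinates. Shrink the triangle towards the origin. Eventually, for every triple other than \(\{a,b,c\}\), the angle at the point with the middle first coordinate is obtuse. Every odd cycle has a vertex whose first coordinate lies between those of its neighbors. In an acute odd cycle, this vertex must be \(b\), with neighbors \(a\) and \(c\). Then the second neighbor of \(a\) can only be \(c\). So \(abc\) is the only acute odd cycle.
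\end{remark}

\section{Proof of Theorem~\ref{thm:complexity}}\label{sec:complexity}

Let \(d\) be fixed. Sets with fewer than \(100d+1250\) points are handled by exhaustive search. For larger sets, we follow Section~\ref{sec:main} with \(k=2d\). The diameters and the objects in Lemmas~\ref{lem:route}--\ref{lem:assembly} are found by polynomially many comparisons of distances and tests of angles. The only remaining task arises in Case~2 for odd \(n\), where we look for a switch among all sequences of at most nine points. If there is one, Lemma~\ref{lem:assembly} produces a tour. If there is none, no tour exists by Lemma~\ref{lem:switch}.

Now let \(d\) be a part of the input. The problem is clearly in NP. We reduce to it the Hamiltonian cycle problem, which is NP-complete~\cite{Karp}. Let \(G\) be a graph on \(\{1,\dots,m\}\) with \(m\ge3\), and put \(N=2m\). Choose vectors \(w_1,\dots,w_N\) such that \(\|w_a\|^2=N-1\) and, for \(a\ne b\),
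\[
\langle w_a,w_b\rangle=
\begin{cases}
1,&\text{if \(a,b\le m\) and \(ab\in E(G)\)},\\
-1,&\text{otherwise}.
\end{cases}
\]
To this end, use one coordinate for each pair \(a<b\). In this coordinate, \(w_a\) equals \(1\), the vector \(w_b\) equals the required dot product, and all other vectors vanish. Our set consists of the points
\[
x_i=w_i\quad\text{and}\quad u_i=N^{-i}w_{m+i},\qquad 1\le i\le m.
\]
Its description has polynomial length.

Write \(u_j=\gamma w_{m+j}\), and let \(y=\alpha w_a\) and \(z=\beta w_b\) be two distinct points among \(x_1,\dots,x_m\), \(u_1,\dots,u_{j-1}\). Since \(\alpha,\beta\ge N\gamma\), we have
\[
\langle y-u_j,z-u_j\rangle
=\alpha\beta\langle w_a,w_b\rangle+\gamma(\alpha+\beta)+\gamma^2(N-1)
=\alpha\beta\big(\langle w_a,w_b\rangle+\theta\big),
\]
where \(0<\theta<3/N\le1/2\). Thus the angle \(yu_jz\) is acute if and only if \(a,b\le m\) and \(ab\in E(G)\).

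Suppose that an acute tour joins two of the points \(u_1,\dots,u_m\). Take the largest \(j\) such that \(u_j\) has a neighbor among these points. By the previous paragraph, the angle at \(u_j\) is not acute, a contradiction. Hence an acute tour alternates between the points \(x_i\) and the points \(u_j\), and the order of the points \(x_i\) gives a Hamiltonian cycle of \(G\).

Conversely, given a Hamiltonian cycle of \(G\), list the points \(x_i\) along it and put one point \(u_j\) into each gap. The angles at the points \(u_j\) are acute. So are the angles at the points \(x_i\), because
\[
\langle u_j-x_i,u_h-x_i\rangle=N-1+N^{-j}+N^{-h}-N^{-j-h}>0.
\]
Therefore, the set has an acute tour if and only if \(G\) is Hamiltonian. \hfill\(\square\)

\section{Discussion: Acute tours and Tverberg cycles}\label{sec:discussion}

In the plane, acute tours and Tverberg cycles come from the same pair of orthogonal lines. In higher dimensions, they are related through the sum of squared edge lengths, the function used for matchings in~\cite{HPSS,PPV}.

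\begin{proposition}\label{prop:either}
For any set of at least three points in \(\R^d\), a Hamiltonian cycle maximizing the sum of squared edge lengths is an acute tour or a Tverberg cycle.
\end{proposition}
\begin{proof}
Suppose that a vertex \(w\) has neighbors \(u,v\) with \(\langle u-w,v-w\rangle\le0\). Let \(ab\) be an edge not incident to \(w\). Removing \(w\) from its place and inserting it between \(a\) and \(b\) changes the sum by
\[
2\langle a-w,b-w\rangle-2\langle u-w,v-w\rangle.
\]
By maximality, \(\langle a-w,b-w\rangle\le0\), that is, \(w\) lies in the ball with diameter \(ab\). It also lies in the balls of the two edges incident to it.
\end{proof}

Hence every set without an acute tour has a Tverberg cycle. The tours from Section~\ref{sec:main}, however, need not be Tverberg cycles. Our construction only compares distances and angles within the set, and it gives no control over a common point of the balls.

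\section{Open problems}\label{sec:open}

\subsection{The threshold}

We did not try to optimize the constants. Let \(n_0(d)\) be the least even number such that every even set of at least \(n_0(d)\) points in \(\R^d\) has an acute tour. For \(d\ge2\), Theorem~\ref{thm:even} and the example in the introduction give
\[
2d+2\le n_0(d)\le100d+1250.
\]

\begin{problem}
Does \(n_0(d)/d\) converge? If so, what is the limit?
\end{problem}

\subsection{Both conditions at once}

Sober\'on and Tang asked whether every finite set in \(\R^d\) has a Tverberg cycle; see~\cite{ST},~\cite[Section~9.1]{PPV}, and the survey~\cite{Polyanskii}. Theorem~\ref{thm:even} and Proposition~\ref{prop:either} suggest combining this question with the one studied here.

\begin{problem}
Does every sufficiently large even set in \(\R^d\) have an acute tour that is also a Tverberg cycle?
\end{problem}

\end{document}
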